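# Deformation of supersymmetric quantum mechanics through translations: absence of ladders and the general nonsingular potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of supersymmetric partners is closed after $N$ steps by a translation, the only affine transformation of the line without a fixed point. Formally this gives a polynomial Heisenberg algebra with level spacing $\mu$. We prove that for $\mu\neq0$ and any $N$ every real, or Hermitian matrix, solution is singular somewhere on the line. For $\mu=0$ the nonsingular real solutions form an infinite-dimensional family. We describe all of them by a necessary and sufficient condition on the Cauchy data, which at $N=1$ is a single variational inequality. The potentials are reflectionless, and the smooth ones are almost periodic up to finitely many solitons.

## 1. Introduction

Spectrum generating algebras reduce the search for energy levels to representation theory. In one dimension they are produced by the factorization method [1], or supersymmetric (SUSY) quantum mechanics [2]. One builds a chain of partner Hamiltonians and requires it to return to its starting point after $N$ steps, up to a simple transformation. A return up to an energy shift gives finite-gap and Painlevé potentials [3]. A return up to a dilatation gives Shabat's self-similar potential [4]. Spiridonov [5] identified the $q$-oscillator algebra behind the latter and extended the construction to any period $N$ and any affine map $x\to qx+a$.

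Such an algebra remains formal until the superpotentials are known to be free of singularities. For $q\ne1$ the parameter $a$ is removed by a shift of the origin, and nonsingular solutions are known to exist [4,6]. The remaining case, $q=1$ and $a\neq0$, leads at $N=1$ to the equation

$$W'(x)+W'(x+a)+W^2(x)-W^2(x+a)=\mu .\tag{1}$$

Ref. [5] notes that (1) formally realizes the Heisenberg–Weyl algebra and leaves the effect of $a$ as an open problem. It suggests that solutions with $|W|$ growing monotonically at both infinities do not exist. The review [7] singles out the case $\mu=0$, with arbitrary $N$, as a deformation of hyperelliptic functions that has not been properly investigated.

Earlier work on (1) falls into three groups. The first provides special solutions at $\mu=0$: antiperiodic superpotentials [8], elliptic and soliton solutions [7,9], and their second order analogs [10]. Weierstrass potentials are singled out when the displacement is allowed to vary continuously [9]. The second group is complex-analytic. Tovbis [11] constructed meromorphic solutions for $\mu\ne0$ with square root asymptotics in sectors. In the third, (1) is treated as a delay analog of the first Painlevé equation [12,13]. Gibbons, Stokes and Veselov [13] gave its conservation form, formal entire solutions and singularity patterns. To our knowledge it has not been determined which real solutions are nonsingular on the line, even at $N=1$.

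We solve this problem for every $N$. Sect. 2 recalls the factorization chain and introduces its Cauchy data. In Sect. 3 we prove that nonsingular solutions require $\mu=0$, which contains the conjecture of Ref. [5]. Sect. 4 describes all nonsingular solutions at $\mu=0$, and Sect. 5 reduces this description to an explicit threshold for equation (1). The spectra are found in Sect. 6. Sect. 7 contains conclusions.

## 2. Factorization chain closed by a translation

Let $H_j=-d^2/dx^2+U_j$ and $A_j=d/dx+W_j$, where

$$U_j=W_j^2-W_j'+\lambda_j,\qquad U_{j+1}=W_j^2+W_j'+\lambda_j \tag{2}$$

and the $\lambda_j$ are real. Then $H_j=A_j^\dagger A_j+\lambda_j$ and $A_jH_j=H_{j+1}A_j$. The superpotentials obey the chain

$$W_j'+W_{j+1}'+W_j^2-W_{j+1}^2=\lambda_{j+1}-\lambda_j .\tag{3}$$

We close it by the conditions

$$W_{j+N}(x)=W_j(x+a),\qquad \lambda_{j+N}=\lambda_j+\mu .\tag{4}$$

For the functions $W_0,\dots,W_{N-1}$ this means $U_N(x)=U_0(x+a)+\mu$. The substitution $W_j(x)\to-W_j(-x)$ reverses $a$, so we take $a>0$. Put $H=H_0$, $T\psi(x)=\psi(x+a)$ and $B=T^{-1}A_{N-1}\cdots A_0$. Then

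$$BH=(H+\mu)B,\quad B^\dagger B=P(H),\quad BB^\dagger=P(H+\mu),\qquad P(z)=\prod_{j=0}^{N-1}(z-\lambda_j).\tag{5}$$

For $\mu>0$ this algebra suggests $N$ arithmetic progressions of levels. For $\mu=0$ the operator $B$ is an integral of motion.

We call a solution *nonsingular* on an interval if $W_0,\dots,W_{N-1}$ are locally absolutely continuous there and the equations hold almost everywhere. All $C^1$ solutions are included. Superpotentials are real scalars except in Statement A.

The *Cauchy data* are a real function and $N$ real numbers,

$$U=U_0|_{[0,a]}\in L^1(0,a),\qquad h_j=W_j(0),\quad 0\le j<N .$$

Solving the Riccati equations (2) one after another gives $W_0,U_1,\dots,W_{N-1},U_N$ on $[0,a]$. The function $U_N-\mu$ and the numbers $W_j(a)$ are the data for $[a,2a]$, and so on. Thus the data determine the solution uniquely, and the only obstacle to its existence is a blow-up in one of the Riccati equations.

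Continuation to the left is governed by the symmetry

$$\tilde W_j(x)=W_{N-1-j}(-x),\qquad \tilde\lambda_j=\lambda_{N-1-j},\qquad \tilde\mu=-\mu .\tag{6}$$

It gives $\tilde U_j(x)=U_{N-j}(-x)$, so the reflected data are $\tilde U(x)=U(a-x)+\mu$ and $\tilde h_j=h_{N-1-j}$. A solution is nonsingular on the line exactly when both the original and the reflected data give solutions nonsingular on $[0,\infty)$.

For a solution of $H_j\psi=z\psi$, the operator $A_j$ acts on the column $(\psi,\psi')^t$ at $x=0$ by a matrix $D_j$. We denote by a dot the induced action of a matrix on the *slope* $m=\psi'/\psi$:

$$D_j(z)=\begin{pmatrix}h_j&1\\ h_j^2+\lambda_j-z&h_j\end{pmatrix},\qquad D_j\cdot m=h_j-\frac{z-\lambda_j}{m+h_j}.\tag{7}$$

Finally, $Y(z)$ is the transfer matrix of $-\psi''+U\psi=z\psi$ from $x=0$ to $x=a$.

## 3. Absence of ladder spectra

**Statement A.** *Let $W_j$ be Hermitian $n\times n$ matrices satisfying (3), (4). If the solution is nonsingular on a right half-line, then $\mu\le0$. If it is nonsingular on a left half-line, then $\mu\geq0$. Hence for $\mu\ne0$ no solution is nonsingular on the whole line.*

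Add the equations (3) with numbers $j,\dots,j+N-1$ and integrate. This gives

$$\sum_{i=j}^{j+N-1}(W_i+W_{i+1})(x)=\int_x^{x+a}W_j^2\,dy+\mu x+C_j$$

with constant matrices $C_j$. At $N=1$ this is the conservation law of Ref. [13]. Take the trace and sum over $j=0,\dots,N-1$:

$$\sum_{j=0}^{N-1}\int_x^{x+a}\operatorname{tr}W_j^2\,dy+nN\mu x+C=\sum_{j=0}^{N-1}\operatorname{tr}\big[(2j+1)W_j(x)+(2N-1-2j)W_j(x+a)\big].\tag{8}$$

We now use the test function method familiar from blow-up theory [14]. Let $\eta(y)=6y(a-y)/a^3$ on $[0,a]$ and $\eta=0$ elsewhere. Put

$$\omega(y)=\int_{y-a}^y\eta,\qquad \rho_j(y)=(2j+1)\eta(y)+(2N-1-2j)\eta(y-a).$$

Multiply (8) by $\eta(x-x_0)$ and integrate. The quadratic terms acquire the weight $\omega(y-x_0)$ and the linear terms acquire the weights $\rho_j(y-x_0)$.

For $y=at\in(0,a)$ one has

$$\frac{\eta^2}{\omega}=\frac{36(1-t)^2}{a^2(3-2t)}\le\frac{12(1-t)}{a^2}.$$

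The interval $(a,2a)$ is symmetric, so $\int\rho_j^2/\omega\le24N^2/a$. Since $\rho_j\operatorname{tr}W_j\le\frac12\omega\operatorname{tr}W_j^2+n\rho_j^2/(2\omega)$, we obtain

$$\frac12\sum_{j=0}^{N-1}\int\omega(y-x_0)\operatorname{tr}W_j^2(y)\,dy+nN\mu\Big(x_0+\frac a2\Big)+C\le\frac{12nN^3}{a}.\tag{9}$$

This holds whenever $[x_0,x_0+2a]$ lies in the interval of regularity. Letting $x_0\to\pm\infty$ proves Statement A.

For $\mu\neq0$, inequality (9) bounds the position of the first singularity in terms of the Cauchy data. It also shows that every real meromorphic solution has infinitely many real poles. For $\mu=0$ it bounds $\int_x^{x+a}\operatorname{tr}W_j^2$ uniformly in $x$, so superpotentials tending to infinity are excluded in that case too.

The restriction on the sign of $\mu$ is sharp.

**Statement B.** *Let $\mu\le0$ and $\Lambda=\max_{0\le j<N}\lambda_j$. Suppose that $-\psi''+U\psi=\Lambda\psi$ has a solution positive on $[0,a]$. If all $h_j$ are sufficiently large and negative, the data give a solution nonsingular on $[0,\infty)$. For $\mu=0$ it is nonsingular on the whole line.*

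Put $p=\psi'/\psi$, $t_0=p(0)$ and $t_{j+1}=D_j(\Lambda)\cdot t_j$. If $t_j+h_j\le-1$, then $t_{j+1}\le h_j+\Lambda-\lambda_j$. So for sufficiently negative $h_j$ we have

$$t_j+h_j<0\quad(0\le j<N),\qquad t_N\le p(a).\tag{10}$$

Set $p_0=p$. The sum $s=p_0+W_0$ satisfies

$$s'=(W_0-p_0)s+\lambda_0-\Lambda ,\tag{11}$$

and therefore stays negative. Thus $W_0<-p_0$, while $W_0'\ge\lambda_0-U$ bounds $W_0$ from below. Hence $W_0$ exists on $[0,a]$. The function $p_1=W_0-(\Lambda-\lambda_0)/s$ is a finite slope for $H_1$ at energy $\Lambda$, and $p_1(0)=t_1$.

Repeating this step we get all $W_j$ and $p_j$ on $[0,a]$, with $p_j+W_j<0$ and

$$p_N'=U_0(x+a)+\mu-\Lambda-p_N^2,\qquad p_N(0)\le p(a).$$

The continuation $p(x+a)$ obeys the same equation without $\mu$. By comparison it is not less than $p_N(x)$, and $p'\le U_0-\Lambda$ bounds it from above. So $p$ extends to $[a,2a]$, and (10) holds for the new data with $t_j$ replaced by $p_j(a)$. Induction proves the first assertion, and (6) gives the second.

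These data contain a nonempty open subset of $L^1(0,a)\times\mathbb R^N$ for all $N$, $a$ and $\lambda_j$. A nonsingular solution is of class $C^\infty$ when $U$ is smooth and its Taylor series at $a$ equals that of $U_N-\mu$ at $0$. The latter series depends only on the $h_j$ and on the Taylor series of $U$ at $0$. Consequently smooth solutions, including nonanalytic ones, are dense in this open set.

## 4. General nonsingular potentials

From now on $\mu=0$. Consider the $N+1$ cyclic rotations of one matrix product,

$$K_j(z)=D_{j-1}\cdots D_0\,Y^{-1}D_{N-1}\cdots D_j,\qquad j=0,\dots,N .\tag{12}$$

Here $K_0=Y^{-1}D_{N-1}\cdots D_0$ represents $B$ on the solutions of $H\psi=z\psi$. Without the factor $Y^{-1}$ it is the monodromy matrix of the periodic chain [3]. The $K_j$ are entire in $z$ and real for real $z$, and

$$K_{j+1}D_j=D_jK_j,\qquad K_NY=YK_0 .\tag{13}$$

They have a common trace $\Delta(z)$ and determinant $P(z)$. We put $R=\Delta^2-4P$. All these objects are defined by the data alone, whether or not the solution exists.

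**Statement C.** *The data $(U,h_0,\dots,h_{N-1})$ give a solution nonsingular on the whole line if and only if, for every $z$ with $\operatorname{Im}z>0$ and every $j=0,\dots,N$, the matrix $K_j(z)$ either has no real eigenvector or is a multiple of the unit matrix.*

*Necessity.* Let $H_j\psi=z\psi$, and let $\zeta$ be a cutoff function. Integration by parts gives

$$\int\zeta^2|A_j\psi|^2=(z-\lambda_j)\int\zeta^2|\psi|^2-2\int\zeta\zeta'\,\bar\psi A_j\psi .$$

Hence $A_j\psi$ is square integrable at any infinity where $\psi$ is. The Wronskian $\psi A_j\chi-\chi A_j\psi$ of two such solutions is constant and integrable, so it vanishes. Therefore $H_j$ is in the limit point case at both ends.

Let $\psi_j^\pm$ be the Weyl solutions, square integrable at $\pm\infty$. Their slopes $m_j^\pm$ at $x=0$ satisfy $\pm\operatorname{Im}m_j^\pm>0$ for $\operatorname{Im}z>0$. By uniqueness, $A_j\psi^\pm_j\propto\psi_{j+1}^\pm$ and $\psi_N^\pm(x)\propto\psi_0^\pm(x+a)$. That is,

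$$m_{j+1}^\pm=D_j\cdot m_j^\pm,\qquad m_N^\pm=Y\cdot m_0^\pm .\tag{14}$$

So $K_j$ has two distinct nonreal eigendirections. If it has a third, it is a multiple of the unit matrix.

*Sufficiency.* Denote by $\mathcal H$ the class of functions $m(z)$ with the following properties:

- $m$ is holomorphic outside some real half-line $[z_0,\infty)$ and real for $z<z_0$;
- $\operatorname{Im}m>0$ for $\operatorname{Im}z>0$;
- $m\sim-\sqrt{-z}$ as $z\to-\infty$.

Such a function is strictly increasing on every real interval where it is holomorphic. We first construct $m_j^+$ and $-m_j^-$ in $\mathcal H$, and then show that they prevent blow-up.

Let $z=k^2$, and let $V$ be the matrix with columns $(1,\pm ik)^t$. Formula (7) and the standard estimates of $Y$ give, as $|k|\to\infty$,

$$V^{-1}K_jV=\operatorname{diag}\big((ik)^Ne^{-ika},\,(-ik)^Ne^{ika}\big)+O\big(|k|^{N-1}e^{a|\operatorname{Im}k|}\big).\tag{15}$$

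For large $z$ with $\operatorname{Re}z\le0$ we take $\operatorname{Im}k>0$, and the first diagonal entry dominates. The eigenvectors then have slopes $m_j^\pm=\pm ik\,(1+O(1/k))$, holomorphic in $z$ and real for $z<0$. The sign $+$ corresponds to the eigenvalue of larger modulus for every $j$, so (13) implies (14) in this region.

The slopes of the eigenvectors of $K=K_j$ are the roots, on the Riemann sphere, of

$$b_jm^2+(K_{11}-K_{22})m-K_{21}=0,\qquad b_j=(K_j)_{12}.\tag{16}$$

This equation is trivial only on the discrete set where $K_j$ is a multiple of the unit matrix. On the rest of the upper half-plane, which is connected, the roots never meet $\mathbb R\cup\{\infty\}$ by hypothesis. For $z\to i\infty$ one root lies in each half-plane, so this is true everywhere.

The roots therefore define holomorphic functions $m_j^\pm$ with $\pm\operatorname{Im}m_j^\pm>0$, and their isolated singularities are removable. They continue the asymptotic branches. Hence $m_j^+\in\mathcal H$ and $-m_j^-\in\mathcal H$, and (14) holds identically.

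For the second step we use a theorem of Kac and Krein [15]. Let $S$ be holomorphic with $\operatorname{Im}S\ge0$ in the upper half-plane. Then $(z-\lambda)S$ has the same property if and only if $S$ continues holomorphically to $(-\infty,\lambda)$ and is nonnegative there.

**Lemma.** *Let $Y$ be the transfer matrix of a real $U\in L^1(0,a)$, and let $D$ be the matrix (7) with real parameters $h,\lambda$. Suppose that $m$, $M=Y\cdot m$ and $D\cdot m$ belong to $\mathcal H$. Then the solution of $W'=W^2-U+\lambda$, $W(0)=h$, exists on $[0,a]$, and*

$$\hat M=W(a)-\frac{z-\lambda}{M+W(a)}\in\mathcal H .$$

Indeed, the Kac–Krein theorem applied to $S=-1/(m+h)$ shows that $m+h$ is holomorphic and negative on $(-\infty,\lambda)$. For $z<\lambda$ let $\psi(x,z)$ be the solution with $\psi(0)=1$ and $\psi'(0)=m(z)$. For large negative $z$ its slope $M(z)$ at $x=a$ is negative. Comparison with the solution of slope zero at $a$ then shows that $\psi>0$ on $[0,a]$.

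Let $z_1\le\lambda$ be the largest number such that $\psi>0$ on $[0,a]$ for all $z<z_1$. As $z\uparrow z_1$, the function $m$ increases to a finite limit not exceeding $-h$. So $\psi$ tends to a solution $\psi_*\ge0$ with $\psi_*(0)=1$.

Zeros of $\psi_*$ are simple, so it can vanish only at $x=a$, with $\psi_*'(a)<0$. In that case $M(z)\to-\infty$ as $z\uparrow z_1$. This is impossible, because $M=\psi'(a)/\psi(a)$ is holomorphic and increasing on $(-\infty,z_1)$. Thus $\psi_*>0$ on $[0,a]$, and by continuity $z_1=\lambda$.

The slope $p=\psi_*'/\psi_*$ satisfies $p(0)+h\le0$. By (11) with $\Lambda=\lambda_0=\lambda$, the inequality $p+W\le0$ persists, and $W$ exists on $[0,a]$ as in Sect. 3. Moreover,

$$M(z)+W(a)<p(a)+W(a)\le0\qquad(z<\lambda).$$

The Kac–Krein theorem, now applied to $S=-1/(M+W(a))$, shows that $\hat M$ is holomorphic outside $[\lambda,\infty)$ with $\operatorname{Im}\hat M\geq0$ in the upper half-plane. Since $\hat M\sim-\sqrt{-z}$, it is nonconstant and belongs to $\mathcal H$. The Lemma is proved.

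We now build the infinite chain on $[0,a]$. Write $m_j=m_j^+$, and let $Y_j$ be the transfer matrix of $U_j$. Assume that

$$m_j,\dots,m_{j+N}\in\mathcal H,\qquad m_{i+1}=D_i\cdot m_i\quad(j\le i<j+N),\qquad m_{j+N}=Y_j\cdot m_j .$$

This is true for $j=0$. The Lemma gives $W_j$ on $[0,a]$, and hence $U_{j+1}$. Set $h_{j+N}=W_j(a)$ and $m_{j+N+1}=D_{j+N}\cdot m_{j+N}$. This function belongs to $\mathcal H$ by the Lemma. It equals $Y_{j+1}\cdot m_{j+1}$, because intertwining gives $Y_{j+1}D_j=D_{j+N}Y_j$. The assumption therefore holds for $j+1$.

Thus all $W_j$ with $j\ge0$ exist on $[0,a]$ and satisfy $W_{j+N}(0)=W_j(a)$. They join into a solution on $[0,\infty)$.

Finally, the relation $(m_{j+1}-h_j)(m_j+h_j)=\lambda_j-z$ is invariant under $(m_j,m_{j+1})\to(-m_{j+1},-m_j)$. So the functions $-m^-_{N-j}\in\mathcal H$ satisfy (14) for the reflected data, and the same induction applies to them. This completes the proof of Statement C.

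## 5. The simplest closure

For $N=1$ we may put $\lambda_0=0$ and take $W$ itself on $[0,a]$ as the datum. Then $U=W^2-W'$ and $h=W(0)$.

**Statement D.** *A real absolutely continuous function $W$ on $[0,a]$ extends to a solution of (1) with $\mu=0$, nonsingular on the whole line, if and only if*

$$W(0)+W(a)\le\sigma[W]\equiv\inf_{\psi(a)=1}\left\{\int_0^a(\psi'+W\psi)^2dx+\frac{\psi^2(0)}{\int_0^a\psi^2dx}\right\}.\tag{17}$$

*The infimum is over real $\psi\in H^1(0,a)$. The extension is unique.*

Introduce $\nu=\int_0^a|\psi|^2$, $r=|\psi(0)\psi(a)|$ and

$$\begin{aligned}Q&=\int_0^a\big(|\psi'|^2+U|\psi|^2\big)dx-h\big(|\psi(0)|^2+|\psi(a)|^2\big)\\&=\int_0^a|\psi'+W\psi|^2dx-\big(W(0)+W(a)\big)|\psi(a)|^2 .\end{aligned}$$

Condition (17) is equivalent to

$$\nu Q+r^2\ge0\qquad\text{for all }\psi\in H^1(0,a).\tag{18}$$

Complex $\psi$ are allowed here, since replacing $\psi$ by $|\psi|$ does not increase $Q$. Inequality (18) has the form of Duffin's overdamping condition for quadratic pencils [16].

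*Sufficiency.* Let $z$ be nonreal and $K_0v=wv$, so that $w\neq0$. The solution with Cauchy vector $v$ satisfies $D_0v=wYv$, that is,

$$\psi'(0)+h\psi(0)=w\psi(a),\qquad \psi'(a)-h\psi(a)=-\frac zw\,\psi(0).$$

Green's formula gives

$$Q=z\nu-\alpha-\beta,\qquad \alpha=w\psi(a)\bar\psi(0),\quad \beta=\frac zw\psi(0)\bar\psi(a),\quad \alpha\beta=zr^2.\tag{19}$$

If $v$ is real, then $\alpha$ is real. If the eigenvector $Yv$ of $K_1$ is real, then $\beta$ is real. Suppose that one of these cases occurs, and call the real number $\tau$.

The value $r=0$ is impossible, since it gives $Q=z\nu$ with $Q$ real. Hence $\tau\ne0$ and $Q=z(\nu-r^2/\tau)-\tau$. As $z$ is nonreal, $\tau=r^2/\nu$ and $Q=-r^2/\nu$. So $\psi$ gives equality in (18) and minimizes its left side.

Variations supported inside $(0,a)$ yield $\nu(-\psi''+U\psi)+Q\psi=0$. Then $z=-Q/\nu$ is real, a contradiction. Statement C therefore applies.

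*Necessity.* Write $Y=\begin{pmatrix}\theta&\varphi\\\theta'&\varphi'\end{pmatrix}$. Direct multiplication and $\det Y=1$ give

$$b_0=\varphi'-h\varphi,\qquad b_1=\theta-h\varphi,\qquad b_0b_1=1-\Delta\varphi+z\varphi^2 .\tag{20}$$

The function $R=\Delta^2-4z$ is positive for $z<0$, and by (15) it takes negative values. Let $\gamma\ge0$ be its smallest real zero. Put $\kappa=\Delta(\gamma)/2$, so that $\kappa^2=\gamma$.

The function $G_j=1/(m_j^--m_j^+)$ maps the upper half-plane to itself, and $G_j^2=b_j^2/R$ by (16). It therefore continues to a real increasing function on $(-\infty,\gamma)$, which is positive near $-\infty$. So $b_0$ and $b_1$ have no zeros on this interval. They are positive near $-\infty$, and hence nonnegative for all $z\le\gamma$.

At the lowest Dirichlet eigenvalue of $U$ on $[0,a]$ one has $\varphi=0$ and $b_0=\varphi'<0$. This eigenvalue thus exceeds $\gamma$, and $\varphi(\gamma)>0$. Consequently, among real functions with $\psi(0)=y_0$ and $\psi(a)=y_1$, the form $Q-\gamma\nu$ is minimized by the solution at energy $\gamma$. Evaluating it on that solution, we find

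$$Q-\kappa^2\nu+2\kappa y_0y_1\ \ge\ \frac{b_1y_0^2-2(1-\kappa\varphi)y_0y_1+b_0y_1^2}{\varphi}\bigg|_{z=\gamma}\ \ge0 .$$

The last step uses $b_0b_1=(1-\kappa\varphi)^2$, which is (20) at $z=\gamma$. Since $2\kappa y_0y_1-\kappa^2\nu\le r^2/\nu$, inequality (18) follows. Statement D is proved.

The threshold $\sigma[W]$ is strictly positive. Indeed, if the first term in (17) tends to zero, then $\psi\to\exp\int_x^aW$ uniformly and the second term has a positive limit. So *every* function with $W(0)+W(a)\le0$ is admissible. The antiperiodic solutions of Ref. [8] form the hyperplane $W(0)+W(a)=0$, which lies strictly below the threshold.

## 6. Spectra and almost periodicity

Let $\Sigma$ be the closure of the set of real $z$ with $\Delta^2(z)<4P(z)$.

**Statement E.** *For any solution nonsingular on the line the following holds.*

1. *The spectrum of $H$ consists of $\Sigma$ and finitely many isolated eigenvalues. On $\Sigma$ it is purely absolutely continuous of multiplicity two, and $H$ is reflectionless: $m_0^+(t+i0)=\overline{m_0^-(t+i0)}$ for almost all $t\in\Sigma$.*
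2. *If the solution is $C^\infty$, then $U_0$ is bounded. If there are no eigenvalues, $U_0$ is uniformly almost periodic. Otherwise it becomes uniformly almost periodic after their removal by double commutation.*
3. *For $N=1$ there is at most one eigenvalue. It is the ground state, and it can occur only when (17) is an equality.*

*Part 1.* Put $K=K_0$. By (16), the Weyl matrix of $H$ is

$$\frac1{m_0^--m_0^+}\begin{pmatrix}1&\frac12(m_0^++m_0^-)\\ \frac12(m_0^++m_0^-)&m_0^+m_0^-\end{pmatrix}=\frac1{\sqrt R}\begin{pmatrix}b_0&\frac12(K_{22}-K_{11})\\ \frac12(K_{22}-K_{11})&-K_{21}\end{pmatrix}.\tag{21}$$

Where $R>0$ it is real and analytic, so there is no spectrum. Where $R<0$ the slopes $m_0^\pm$ continue analytically and are the nonreal conjugate roots of (16). This gives reflectionless absolutely continuous spectrum of multiplicity two.

The zeros of $R$ are discrete and can carry only point masses. At a point mass the trace of (21) has a simple pole with real residue, so its square is positive on both sides. Then $R>0$ on both sides, and the eigenvalue is isolated.

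By (15), uniformly for $|\operatorname{Im}k|\le1$,

$$F(k)\equiv\frac{R(k^2)}{4k^{2N}}=-\sin^2\Big(ka-\frac{\pi N}2\Big)+O(1/k).\tag{22}$$

Let $I_l$ be the interval of radius $\pi/(8a)$ about the $l$-th positive zero of the sine. For large real $k$ we have $F<0$ outside these intervals. Cauchy's estimates give $F''<-a^2$ on them. So for large $l$ the interval $I_l$ contains at most one gap and no eigenvalue. Since $H\ge\lambda_0$, part 1 follows.

*Part 2.* We first estimate the gaps. The equation $p'+p^2=U_j-k^2$ has a unique formal solution $p_j=ik+\sum_{n\ge1}c_{j,n}(x)k^{-n}$. The Darboux map preserves this form, so it takes $p_j$ to $p_{j+1}$. Also $p_N(x)=p_0(x+a)$.

Let $p$ be $p_0$ truncated after the term $k^{-2}$, and put $v(x)=(1,p(x))^t$. For large real $k$ the modulus of $\chi=\exp\int_0^xp$ is bounded above and below on $[0,a]$. The function $\chi$ solves the Schrödinger equation with the potential changed by $O(k^{-2})$. Variation of constants gives

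$$Yv(0)=\chi(a)v(a)+\big(O(k^{-3}),O(k^{-2})\big)^t .$$

On the other hand, $D_{N-1}\cdots D_0v(0)$ is a multiple, of order $k^N$, of $v(a)+(0,O(k^{-2}))^t$. Hence

$$K_0v(0)=\alpha v(0)+\beta\bar v(0),\qquad \beta=O(k^{N-3}).$$

As $K_0$ is real, $\Delta=2\operatorname{Re}\alpha$ and $P=|\alpha|^2-|\beta|^2$. Therefore $R\le4|\beta|^2$ and $F\le O(k^{-6})$.

At the middle of a gap of length $\delta$ in the variable $k$, concavity gives $F\ge a^2\delta^2/8$. So $\delta=O(k^{-3})$, and the gap in $I_l$ has length $O(l^{-2})$ in energy. The total length $\Gamma$ of the gaps above $E_0=\inf\operatorname{spec}H$ is thus finite.

Boundedness now follows from the trace formula [17], whose derivation we recall. Let $G(x,z)$ be the diagonal Green function and $\xi(x,t)=\pi^{-1}\arg G(x,t+i0)\in[0,1]$. Then $\xi=0$ below $E_0$, and $\xi=\frac12$ almost everywhere on $\Sigma$. For a smooth potential in the limit point case one has [18]

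$$G=\frac1{2\sqrt{-z}}\Big(1+\frac{U_0(x)}{2z}+o(1/z)\Big),\qquad z\to i\infty .$$

Compare this with the exponential representation

$$G=\frac1{2\sqrt{E_0-z}}\exp\int_{E_0}^\infty\frac{\xi-\frac12}{t-z}\,dt .$$

We obtain $U_0(x)=E_0+\int_{E_0}^\infty(1-2\xi)\,dt$, and so $|U_0-E_0|\le\Gamma$.

A set $\Sigma$ is called homogeneous if $|\Sigma\cap(t-\delta,t+\delta)|\ge\varepsilon\delta$ for some $\varepsilon>0$ and all $t\in\Sigma$, $\delta>0$. Sodin and Yuditskii [19] proved that a bounded continuous potential, reflectionless on its spectrum, is uniformly almost periodic if the spectrum is homogeneous and its gaps have finite total length. Our set $\Sigma$ is homogeneous, because its band lengths are bounded below and $\Gamma<\infty$. This settles the case without eigenvalues.

Otherwise let $\psi$ be a real normalized eigenfunction with eigenvalue $E$, and put $c(x)=\int_{-\infty}^x\psi^2$. Since $U_0$ is bounded, $\psi^2+\psi'^2\le\mathrm{const}\cdot c$. The double commutation [20]

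$$U_0\to U_0-2(\ln c)'',\qquad \chi\to\chi-\frac{\psi\,(\psi\chi'-\psi'\chi)}{(E-z)\,c}$$

therefore gives a smooth bounded potential. It acts on Cauchy vectors by a unimodular matrix that is bounded in $x$, analytic in $z\ne E$, and real for real $z$. So it preserves Weyl solutions, the reflectionless property, and the spectrum away from $E$.

At $z=E$ the new solution $\psi/c$ is square integrable at $+\infty$ but not at $-\infty$. Thus $E$ is removed. After finitely many steps the theorem of Ref. [19] applies.

*Part 3.* Let $\psi$ be a real eigenfunction with eigenvalue $E$, and put $\chi=T\psi$. Eigenvalues are simple, so $A_0\psi=w\chi$ with $w^2=E$.

Here $w\ne0$. Otherwise the unitarily equivalent operators $H_0$ and $H_1$ would both have zero modes, and the functions $\exp(\pm\int W)$ cannot both be square integrable. Hence $A_0^\dagger\chi=w\psi$ and $(\psi\chi)'=w(\chi^2-\psi^2)$. Integration gives

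$$\psi(x)\psi(x+a)=w\int_x^{x+a}\psi^2dy .$$

The integration constant vanishes because both sides are integrable over the line. So $\psi$ has no zeros and is the ground state. By (19), $Q=-w^2\nu=-r^2/\nu$, which is equality in (17). Statement E is proved.

The one-soliton solution illustrates this boundary case:

$$W(x)=\varkappa\big(\coth\varkappa a+\tanh\varkappa x-\tanh\varkappa(x+a)\big),\qquad E=\frac{\varkappa^2}{\sinh^2\varkappa a}.$$

Strictly below the threshold, every smooth solution of (1) has a uniformly almost periodic potential. Reflectionless potentials with finitely many gaps are real-analytic [21], so the nonanalytic solutions of Sect. 3 have infinitely many open gaps. The deformed hyperelliptic functions of Ref. [7] are thus associated with the curve $w^2-\Delta(z)w+P(z)=0$, whose genus can be infinite.

## 7. Conclusions

We have determined which translation closures of the factorization chain are nonsingular. The Heisenberg-type algebra (5) with $\mu\neq0$ has no such realization, for any period and any matrix size. Hence the affine construction of Ref. [5] can give a ladder algebra on the line only when the affine map has a fixed point. At $\mu=0$, Statement C gives all nonsingular scalar solutions, and for equation (1) they are exactly those satisfying (17). Besides the known elliptic and antiperiodic examples, the family contains an open set of Cauchy data, with band spectra determined by $\Delta^2<4P$.

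Several questions remain. We proved almost periodicity only for smooth solutions, and we did not characterize the sets $\Sigma$ that occur. For $N>1$ it would be useful to have a variational form of Statement C and a sharp bound on the number of solitons. The asymptotics of the half-line solutions at $\mu\ne0$, and their relation to the special solutions of Ref. [11], are also left open.
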